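# Truncation errors of Dyson-Schwinger equations in three-dimensional Yang-Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dyson-Schwinger equations of three-dimensional $SU(N)$ Yang-Mills theory are studied with all correlation functions up to $n$ legs treated dynamically, including all tensors and all two-loop diagrams. The gluon propagator is fixed to $1/m^2$ at zero momentum. For $g^2(N+n)/m$ below a universal constant, the equations are proved to have a solution which is reached by iteration and survives the removal of the cutoff. The effect of enlarging the truncation on a $k$-point function is bounded by a multiple of $[Kg^2(N+n+1)/m]^{n-k+2}$, with $K$ independent of $N$, $n$ and $k$. At finite $N$, suitable truncations thus agree up to terms of order $e^{-cm/g^2}$. For $N\to\infty$ the truncations converge geometrically to a solution of the untruncated equations. The results cover the decoupling solutions with large $m$, but not the strongly coupled one seen on the lattice.

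## I. Introduction

The correlation functions of Yang-Mills theory obey infinite towers of functional equations, such as the Dyson-Schwinger equations (DSEs) [1]. Every application requires a truncation, and the size of the resulting error is the main uncertainty of the method.

Three dimensions are well suited to study this error, because only the gluon self-energy needs a subtraction. Huber [2] solved the coupled DSEs of both propagators, both three-point functions and the four-gluon vertex numerically, keeping the tree-level tensors. He estimated the errors by exchanging equations, by comparing with the 3PI effective action [3] and by comparing with lattice data. Later, the effects of further tensors were included with the functional renormalization group [4], and a similar system was solved in four dimensions [5]. The stability of such calculations is called apparent convergence. As stressed in Ref. [6], it does not guarantee that the next order is small. In zero dimensions, truncated DSEs can even converge to wrong values [7].

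Rigorous results are scarce. Existence proofs are available for single equations such as Mandelstam's approximation [8]. For planar theories at weak coupling, 't Hooft constructed solutions of the DSEs provided that all particles are massive [9]. In the Landau gauge, however, the ghosts are massless, and they make the gluonic vertices singular in the infrared (IR). To my knowledge, neither the existence of a solution of the coupled system with dynamical vertices nor a bound on its truncation error has been established.

Both are derived here, for truncations of arbitrary order. The decoupling solutions are labeled by the value $1/m^2$ of the gluon propagator at zero momentum, and $m$ is taken large compared to $g^2N$. In this regime the error estimates of Refs. [2,4] are replaced by bounds, and at large $N$ the convergence is proved.

Sec. II defines the truncations and states the results. Sec. III bounds a single Feynman graph, and Sec. IV bounds the number of terms generated by a truncation. The two are combined in Sec. V. The findings are compared with the numerical ones in Sec. VI and summarized in Sec. VII. The appendices contain technical details and the treatment of the divergent graphs.

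## II. The equations and their truncations

In the Landau gauge the transverse one-particle irreducible (1PI) functions form a closed system. All gluon legs are therefore contracted with transverse unit vectors. No other projection is made. The tree-level gluon and ghost propagators are regularized as

$$D^{(0)}(p)=\frac{\chi(p/\Lambda)}{p^2+m^2},\qquad D_G^{(0)}(p)=-\frac{\chi(p/\Lambda)}{p^2}.\tag{1}$$

Here $\Lambda\ge m$, and $0\le\chi\le1$ is smooth, radial, compactly supported and equal to one near the origin. With $\Pi$ the sum of its loop diagrams, the gluon propagator DSE reads

$$D(p)=D^{(0)}(p)-D^{(0)}(p)\,[\Pi(p)-\Pi(0)]\,D(p).\tag{2}$$

Thus the spurious divergences are removed by the condition $D(0)=1/m^2$, as in Refs. [5,10]. The expansion in $g$ at fixed $m$ is that of the Curci-Ferrari model [11], whose relation to the family of DSE solutions was discussed in Ref. [12].

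In each DSE one external leg, the *root*, is attached to a bare vertex. Call a sequence of propagators and 1PI vertices, each vertex having two internal legs, a *chain*. There are two types of diagrams [1]:

- In a one-loop diagram, a chain starts and ends at the bare vertex.
- In a two-loop diagram, three chains run from a bare four-gluon vertex to a 1PI vertex, the *junction*.

The other external legs are distributed over the vertices in all possible ways.

For $n\ge4$, the truncation $T_n$ keeps all functions with at most $n$ legs and all diagrams built from them. Higher functions are set to zero, and each equation is averaged over the choice of the root. The five-function system of Ref. [2], with either equation for the ghost-gluon vertex, and the 3PI system of Ref. [2] are denoted by $T_{\rm DSE}$ and $T_{\rm 3PI}$. They are also taken with all tensors.

Errors are measured relative to a weight $W$. Fix any $0<\delta\le1$. Let $P$ be the third smallest modulus of the gluon momenta, with $P=\infty$ for fewer than three gluon legs. Then

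$$W=\begin{cases}
m(m+|p|)&\text{gluon two-point function,}\\
p^2&\text{ghost two-point function,}\\
g\min(|p|,|q|)&\text{ghost-gluon vertex with ghost momenta }p,q,\\
gm\,(1+P/m)^{1/4}(1+m/P)^{\delta}&\text{three-gluon vertex,}\\
g^{k-2}m^{4-k}(1+m/P)^{k-3+\delta}&k\ge4\text{ legs.}
\end{cases}\tag{3}$$

For the propagators, a bound in terms of $W$ is a relative bound at all momenta. For the three- and four-gluon vertices, $P$ is comparable to the largest momentum. Up to the arbitrarily small power $\delta$, the weight then allows just the linear IR divergences of the dressing functions observed in Ref. [2].

Define

$$\epsilon=\frac{g^2N}{m},\qquad \eta_n=K\,\frac{g^2(N+n)}{m}.$$

Let $\Gamma$ be any component of a function with $k$ legs, and $\Gamma^{(L)}\propto g^{k-2+2L}$ its $L$-loop term. There are a constant $K$, depending only on $\chi$, and constants $C_k$, depending also on $k$ and $\delta$, such that the following statements hold for all $N\ge2$, uniformly in $\Lambda$.

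**(I) Existence.** For $\eta_n\le1/6$, the truncation $T_n$ has a solution $\Gamma=\sum_L\Gamma^{(L)}$ with

$$|\Gamma^{(L)}|\le C_k\,\eta_n^L\,W,\qquad L\ge1.\tag{4}$$

The equations hold at all nonexceptional momenta, and the bound holds wherever $W$ is finite. This is the only solution that is a power series in $g$. The fixed-point iteration started at the tree level converges to it geometrically. The limit $\Lambda\to\infty$ exists and does not depend on $\chi$. The same is true for $T_{\rm DSE}$ and $T_{\rm 3PI}$, with $\eta_n$ replaced by $K\epsilon$.

**(II) Truncation error.** For $k\le n<n'$ and $\eta_{n'}\le1/6$,

$$|\Gamma_{T_n}-\Gamma_{T_{n'}}|\le4C_k\,\eta_{n+1}^{\,n-k+2}\,W.\tag{5}$$

**(III) Convergence.** Let $N\to\infty$ at fixed $\epsilon<1/(6K)$. Then the untruncated tower has a solution $\Gamma_\infty$, and for every $n\ge\max(k,4)$

$$|\Gamma_{T_n}-\Gamma_\infty|\le4C_k\,(K\epsilon)^{n-k+2}\,W.\tag{6}$$

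Here $\Gamma$ stands for the coefficients of the color traces, and the common factor $g^{k-2}$ is divided out.

## III. Feynman graphs in three dimensions

Iterating a truncation generates 1PI Feynman graphs with the propagators (1). Gluon self-energy subgraphs arise only from Eq. (2), so each of them is subtracted at zero momentum. Let $A_\gamma$ be the amplitude of such a graph $\gamma$ without its coupling and color factors. In this section it is shown that, for $k$ legs and $L\ge1$ loops,

$$|A_\gamma|\le C_k\,C^L\,W\big|_{g=1}.\tag{7}$$

Units with $m=1$ are used, and $\langle p\rangle=(1+p^2)^{1/2}$. The letter $C$ denotes constants that depend only on $\chi$.

The method is the decomposition into momentum scales of Ref. [13]. Order-by-order finiteness of the massive theory is known in the ultraviolet (UV) [14] and in the IR [11,15]. What is needed here is a bound that is exponential in $L$ and uniform in the momenta.

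### A. Reduced graphs and scales

A bare three-gluon vertex is bounded by $C$ times its largest momentum. Since the gluon is transverse, a bare ghost-gluon vertex is bounded by the *smaller* of its ghost momenta, as noticed by Taylor [16].

Three classes of graphs are not absolutely convergent. Appendix B shows that they have limits for $\Lambda\to\infty$ that do not depend on $\chi$, and that

$$|A_\gamma|\le\begin{cases}
C\langle p\rangle&\text{one-loop gluon self-energy,}\\
C\langle p\rangle^{1/2}&\text{two-loop gluon self-energy,}\\
C\langle P\rangle^{1/4}&\text{one-loop three-gluon vertex.}
\end{cases}\tag{8}$$

Let $\gamma$ be any other graph. Assume by induction that each gluon self-energy graph $\sigma$ with fewer loops is bounded by $B^{|\sigma|}\langle p\rangle$ at one loop and by $B^{|\sigma|}\langle p\rangle^{1/2}$ otherwise. Here $|\sigma|$ is the number of vertices, and $B$ is fixed below. The graph $\gamma$ is reduced in two steps.

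First, the gluon self-energy insertions are absorbed into the lines. A line gets the *grade* $h=0$, $1$ or $2$ if its insertions contain zero, one or more loops in total. Apart from the factors $B^{|\sigma|}$, a gluon line is then bounded by $\langle q\rangle^{-2-3h/4}$. Ghost lines and bare vertices have grade zero.

Second, every one-loop three-gluon subgraph with lines of grade zero is contracted to a vertex of grade one, which is bounded by Eq. (8). These subgraphs are disjoint. Otherwise two of them would share a four-gluon vertex or at least two vertices. Their union would have at least two loops and order at most $g^4$, so it would be a two-loop gluon self-energy, and none is left.

The reduced graph is 1PI. Let it have $I$ lines. Assign to each line $\ell$ the scale $j_\ell\in\mathbb Z$ with $2^{j_\ell-1}<|q_\ell|\le2^{j_\ell}$, except that gluon lines with $|q_\ell|\le1$ get $j_\ell=0$. Lines and vertices are bounded by $C2^{-a_\ell j_\ell}$ and $C2^{a_vj_v}$, where $a_\ell=2+3h_\ell/4$ and:

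- For a three-gluon vertex, $a_v=1-3h_v/4$, and $j_v$ is the second largest scale of its legs. An external leg, of which there is at most one, counts as $+\infty$.
- For a ghost-gluon vertex, $a_v=1$, and $j_v$ is the smallest scale of its internal ghost lines.
- For a four-gluon vertex, $a_v=0$.

If $\gamma$ is a ghost self-energy, both external legs are *marked*. If it is a ghost-gluon vertex graph, the ghost leg with the smaller momentum is marked. A vertex with a marked leg is bounded by the momentum of that leg instead, and it gets $a_v=0$. This produces the factors $p^2$ and $\min(|p|,|q|)$ in $W$. The number of marked legs is called $\mu$.

For given scales, choose a spanning tree $\mathcal T$ that maximizes $\sum_{\ell\in\mathcal T}j_\ell$, and integrate over the momenta of the other lines. The result is at most $C^I2^\Omega$ with

$$\Omega=3\sum_{\ell\notin\mathcal T}j_\ell-\sum_\ell a_\ell j_\ell+\sum_va_vj_v=\sum_{i\ge1}\omega_i-\sum_{i\le0}\rho_i.\tag{9}$$

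The second form defines $\omega_i$ and $\rho_i$ through $j=\sum_{i\ge1}\mathbf 1_{j\ge i}-\sum_{i\le0}\mathbf 1_{j<i}$. At level $i$ a line is called *hard* if $j_\ell\ge i$ and *soft* otherwise. By maximality, $\mathcal T$ spans every connected component of the hard lines.

### B. Ultraviolet scales

For $i\ge1$, $\omega_i$ is a sum over the components $H$ that contain a hard line. Let $H$ have $I_H$ lines, $L_H$ loops, $E_H\ge2$ legs, $V_3$ three-point vertices and total grade $h_H$. The topological relations $3L_H-2I_H+V_3=4-E_H-L_H$ and $I_H\le E_H+3L_H-3$ hold. The first gives

$$\omega_H=3L_H-\sum_{\ell\in H}a_\ell+\sum_{v\in H,\ j_v\ge i}a_v\ \le\ 4-E_H-L_H-\tfrac34h_H.\tag{10}$$

Set $s=E_H+L_H+h_H$. There are three cases.

*(a) $s\ge5$.* Since $E_H+L_H\ge3$, one has $\omega_H\le(13-3s)/4\le-s/10\le-I_H/30$.

*(b) $s\le4$ and $L_H\ge1$.* Then $E_H$ is 2 or 3, and $I_H\le5$. If all legs were gluons, $H$ would contain a subgraph removed by the reduction, or $\gamma$ would be one of the graphs (8). So $H$ has two ghost legs. A vertex at which a soft or marked ghost leg enters does not contribute to the vertex sum in Eq. (10).

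For $E_H=2$, irreducibility implies that both legs are soft or both are marked, and that they enter at different vertices. For $E_H=3$, either one ghost leg is soft, or all three legs are external and one is marked. In both cases $\omega_H\le-1\le-I_H/30$.

*(c) $s\le4$ and $L_H=0$.* Then $H$ is a single line $\ell$ between two bare three-point vertices. An end point contributes only if it carries an external leg. Hence $\omega_H\le-1$, unless both end points do, in which case $\omega_H\le0$.

Suppose this exception occurs for $\ell$ at two or more levels. The other line at an end point then has momentum at most $2^{j_\ell-2}<|q_\ell|/2$. So $|q_\ell|$ is within a factor of two of the external momentum there, which leaves at most three values for $j_\ell$.

Altogether, each line with $j_\ell\ge1$ either receives a factor $2^{-(j_\ell-1)/30}$ or has one of three fixed scales. The sum over the nonnegative scales is at most $C^I$.

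### C. Infrared scales

For $i\le0$ only ghost lines are soft. If there are none, $\rho_i=0$. Otherwise remove the $I_i$ soft lines, which leaves $c_i$ components $X$, isolated vertices included. Let $e_X\ge2$ ends of soft lines be attached to $X$, at $v_X\ge e_X/2$ different vertices. The tree contains $c_i-1$ soft lines, and therefore

$$\rho_i\ge3(I_i-c_i+1)-2I_i+\sum_Xv_X-\mu=3-\mu+\sum_X\Big(\frac{e_X}{2}+v_X-3\Big).\tag{11}$$

A term in the last sum is at least $e_X/6$ for $e_X\ge3$, and it vanishes for $e_X=v_X=2$. For $e_X=2$ and $v_X=1$ it equals $-1$. In that case two soft ghost lines meet at one vertex. By irreducibility its gluon leg is external, and its momentum is at most $2^i$. The number of such components is thus at most $b_i$, the number of external gluon momenta not exceeding $2^i$.

Lines whose momenta agree identically up to a sign have the same scale and form a *class*. The two soft lines at a component with $e_X=2$ and no external leg are in the same class. At most $k$ components contain external legs, so the number of soft classes obeys $n_i\le k+\frac12\sum_{e_X\ge3}e_X$. With $y_+=\max(y,0)$ it follows that

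$$\rho_i\ge\delta+\tfrac13(n_i-k)_+-(\mu+b_i-3+\delta)_+ .\tag{12}$$

The last term vanishes for the two-point functions and for the ghost-gluon vertex. For the other functions it is nonzero only if $2^i\ge P$, and it is at most $k-3+\delta$. Summed over $i$, it produces at most the factor $C_k(1+1/P)^{k-3+\delta}$ contained in $W$.

It remains to sum over the negative scales. There are at most $3^I$ ways to choose the classes with negative scales and the (up to) $k$ softest among them. By the first two terms of Eq. (12), each of the softest classes receives a factor $2^{-\delta|j|/k}$, and each of the others a factor $2^{-|j|/3}$. The sum is at most $C_kC^I$, where $C$ does not depend on $k$ or $\delta$.

In particular, a gluon self-energy graph with three or more loops is bounded by $C^I\prod_\sigma B^{|\sigma|}$ for all $p$, including $p=0$. Since $I$ is at most twice the number of vertices outside the insertions $\sigma$, the induction closes for large enough $B$. A graph has at most $k-2+2L$ vertices, so Eq. (7) follows. The majorant of the reduced integrand does not depend on $\Lambda$. By dominated convergence, $A_\gamma$ has a limit for $\Lambda\to\infty$ which is independent of $\chi$.

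## IV. Higher Green functions: Number of terms

The number of all Feynman graphs grows factorially with $L$. It is shown here that the terms generated by $T_n$, weighted with their color factors, grow only like $[C(N+n)]^L$. As in Ref. [17], the counting is done with a zero-dimensional version of the DSEs.

Color factors are expanded in traces [18] with

$$\operatorname{tr}t^at^b=\delta^{ab},\qquad t^a_{ij}t^a_{kl}=\delta_{il}\delta_{kj}-\frac1N\delta_{ij}\delta_{kl}.\tag{13}$$

Bare vertices are sums of single traces. The iteration writes every function as a sum of terms, each consisting of a coefficient, a product of traces and an amplitude $A_\gamma$. Every trace contains at least two generators and has modulus at most one.

Let $a_k=\sum_La_{k,L}\,g^{k-2+2L}$ be the sum of the moduli of the coefficients, summed also over the field types of the $k$ legs. The tree-level two-point terms are left out. Define

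$$V(\phi)=\sum_{k=2}^n\frac{a_k\phi^k}{k!},\qquad U=V'',\qquad u=\frac{V'}{\phi},\qquad w=\sum_{k=3}^n\frac{a_k\phi^{k-3}}{(k-1)!}.\tag{14}$$

Because of the average over the root, the collection of terms is invariant under relabeling of the legs. The terms in which leg 2 follows leg 1 in a trace therefore make up the fraction $1/(k-1)$ of $a_k$. Those in which legs 1, 2, 3 follow each other make up at most $1/[(k-1)(k-2)]$. With $\phi$ counting the external legs, a vertex inside a diagram is counted by the following functions:

| Internal legs | Any positions | Two follow each other in a given order | Three follow each other in a given order |
|---|---|---|---|
| two | $U$ | $u$ | |
| three | $U'$ | $u'$ | $w$ |

Contracting the traces along the lines of a diagram produces powers $N^f$. Appendix A shows that $f$ does not exceed the number of loops of the diagram, and that $f>0$ requires neighboring legs:

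- At one loop, $f=1$ requires the two internal legs of each vertex of the chain to be neighbors in a trace.
- At two loops, $f=1$ requires two internal legs of the junction to be neighbors.
- At two loops, $f=2$ requires three consecutive internal legs at the junction and neighboring legs along all chains.

A general chain is counted by $\Delta=2/(1-2U)$, where the factors of two account for the two terms in Eq. (13). A chain with neighboring legs is counted by $\tilde\Delta=1/(1-2u)$. Hence, coefficient by coefficient,

$$V'\le C\Big[g\phi^2+g^2\phi^3+(g+g^2\phi)(\Delta+N\tilde\Delta)+g^2\big(\Delta^3U'+N\Delta^3u'+N^2\tilde\Delta^3w\big)\Big].\tag{15}$$

Differentiate once, and set $\phi=r=\sqrt{N+n}$ and $g=x/r$. Suppose that $U\le1/4$ on the right-hand side. Since $V$ has nonnegative coefficients and degree at most $n$,

$$u,\ ru',\ rw,\ r^2w'\le U,\qquad rU',\ r^2u''\le nU,\qquad r^2U''\le n^2U.$$

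Thus $\Delta$, $\tilde\Delta$ and $r\tilde\Delta'$ are at most $C$, while $r\Delta'\le Cn$. Each factor $N$ in Eq. (15) therefore comes with one factor $n$ less. The new value of $U$ is at most

$$C\Big[gr+g^2r^2+(g+g^2r)\frac{N+n}{r}+g^2\frac{(N+n)^2}{r^2}\Big]\le C'(x+x^2).$$

For a small constant $x=x_0$ this is below $1/4$. Every term in Eq. (15) has an explicit factor $g$, so $U\le1/4$ follows by induction on the order in $g$. Keeping a single term of $U$ gives

$$a_{k,L}\le(k-2)!\;x_0^{2-k}\,\big[(N+n)/x_0^2\big]^L.\tag{16}$$

For $T_{\rm DSE}$ and $T_{\rm 3PI}$ it suffices that each loop gives at most a factor $CN$. The quantities $a_k/g^{k-2}$ are then majorized by the solution of a finite system $y=y_0+g^2N\,F(y,g^2N)$. Here $F$ is analytic near $(y_0,0)$, has nonnegative coefficients and is independent of $N$. The implicit function theorem yields $a_{k,L}\le C(CN)^L$.

## V. Solutions and truncation errors

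The equations determine each order in $g$ from the lower ones, so the power series is unique. Eqs. (7) and (16) give the bound (4). The constant $K$ is taken large enough that each self-energy times its tree-level propagator is below $1/2$, so the series for the propagators converge as well.

Appendix A shows that the series may be inserted into the diagrams and integrated term by term. Their sums therefore solve the equations. The $t$-th iterate is a partial sum of the same terms and contains all those with $L\le t$, so its error is at most $2C_k\eta_n^{t+1}W$. The limit $\Lambda\to\infty$ exists for each term, and Eq. (4) is uniform in $\Lambda$. This proves (I).

Next, consider an $L$-loop term of a $k$-point function that comes from a diagram with $l=1$ or $2$ loops. A vertex in this diagram has $k'\le k+l$ legs and enters with $L'\le L-l$ loops. Hence $k'+L'\le k+L$. A function dropped in $T_n$ has no tree-level term, so it has $k'+L'\ge n+2$. By induction, $T_n$ reproduces all terms of the full tower with

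$$k+L\le n+1.\tag{17}$$

Thus $T_n$ and $T_{n'}$ differ only for $L\ge L_0=n-k+2$. For such $L$, let $\nu=\min(n',k+L-1)$. By Eq. (17), the $L$-loop term of $T_{n'}$ equals that of $T_\nu$. The $L$-loop terms of both truncations are consequently bounded by $C_k\tau_LW$ with $\tau_L=\eta_\nu^L$. Since

$$\frac{\tau_{L+1}}{\tau_L}\le\eta_{n'}\Big(1+\frac1{N+k+L-1}\Big)^L\le\frac e6<\frac12,$$

the difference is at most $4C_k\tau_{L_0}W$. This proves (II).

Finally, the coefficient of a product of traces in $\Gamma^{(L)}/g^{k-2}$ is $(g^2N)^L$ times a polynomial in $1/N$, so it has a limit at fixed $\epsilon$. The limits obey the equations in which $f$ equals the number of loops of each diagram. These are the DSEs at $N=\infty$.

In this limit $\eta_n\to K\epsilon$ for every $n$. By Eq. (17), each term of the full tower is a term of some $T_n$, and so it is bounded by $C_k(K\epsilon)^LW$. The series converge for all $k$ in the same range of $\epsilon$. Each equation has finitely many diagrams, so the sums solve the full tower as before. Summing the terms with $L\ge L_0$ proves (III).

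At finite $N$ the bound (5) applies up to the largest order $n_*$ with $\eta_{n_*}\le1/6$. For $\epsilon\le1/(12K)$ one has $n_*\ge m/(12Kg^2)-1$. All truncations with $n_*/2\le n\le n_*$ then agree on a given function up to a multiple of $e^{-cm/g^2}W$, with $c>0$ independent of $N$.

## VI. Comparison with numerical results

The tests performed in Ref. [2] can now be bounded. In $T_{\rm DSE}$ the vertices are exact at one loop and the propagators at two loops. A change of order $\epsilon^L$ in a function changes an $l$-loop diagram containing it at order $\epsilon^{L+l}$. The proof of (I) still applies when diagrams are dropped, so all remainders are controlled. For small $\epsilon$, the two solutions in each comparison differ by at most $C_k\epsilon^aW$, with the following exponents $a$:

| Comparison | Gluon | Ghost | Ghost-gluon | Three-gluon | Four-gluon |
|---|---|---|---|---|---|
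| $T_{\rm DSE}$ and $T_n$ | 3 | 3 | 2 | 2 | 2 |
| The two ghost-gluon vertex DSEs | 3 | 3 | 2 | 3 | 3 |
| $T_{\rm DSE}$ and $T_{\rm 3PI}$ | 3 | 3 | 2 | 2 | 1 |
| Dynamic and bare four-gluon vertex | 3 | 4 | 3 | 2 | 1 |
| With and without squint and sunset | 2 | 3 | 3 | 3 | 3 |

Among these modifications, only the omission of the two-loop diagrams of the gluon DSE can affect a propagator at order $\epsilon^2$. The dressing of the four-gluon vertex reaches the gluon and ghost propagators no earlier than at orders $\epsilon^3$ and $\epsilon^4$. This agrees with the hierarchy found numerically.

In Ref. [2] the spurious divergences are fitted once the vertices are dynamic. By Sec. III, graphs with three or more loops give a finite contribution to $\Pi(0)$, and their sum converges. For the systems considered here, the divergent part is thus given exactly by the one- and two-loop graphs.

The solutions also show the zero crossing of the three-gluon vertex [15,19]. For $\Lambda\to\infty$ the ghost loop contributes $-g^2N|p|/64$ to $\Pi(p)-\Pi(0)$. A constant gluon field $a$ shifts ghost momenta by half as much as gluon momenta, because $q\cdot(q+a)=(q+a/2)^2+O(a^2)$. At momenta $(p,-p,0)$ the ghost triangle therefore adds half the $p^2$ derivative of the ghost loop to the dressing function $D^{A^3}$ of the tree-level tensor. The gluonic one-loop graphs vanish linearly in $p$. With Eq. (4), for $|p|\le m$,

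$$D^{A^3}=1-\frac{g^2N}{256\,|p|}+O(\epsilon)+O\big(\epsilon^2(m/|p|)^{1+\delta}\big).\tag{18}$$

For $|p|\sim g^2N$ the remainders are $O(\epsilon^{1-\delta})$. The sign change found at one loop thus survives the summation of all orders.

## VII. Summary and conclusions

The DSEs of three-dimensional Yang-Mills theory were shown to have solutions with any number $n$ of dynamical legs, provided $g^2(N+n)/m$ is small. This includes the two systems of Ref. [2] with complete tensor bases. Each additional leg gains one power of this parameter in the error bound. At finite $N$ the truncations agree up to terms exponentially small in $m/g^2$, and at $N=\infty$ they converge to a solution of the infinite tower.

The results have clear limits. The constant $K$ was not optimized and is large. The numerical solution of Ref. [2] and the lattice correlation functions have $g^2N$ as their only scale, so they are not covered. Neither is the scaling solution of Ref. [4]. The value of $m$ is an input, and it is not claimed that gauge invariance selects a large one. At finite $N$ only differences between truncations are bounded, since no solution of the full tower was constructed there. Finally, solutions that are not power series in $g$ are not excluded. Reaching the lattice regime would require controlling the continuation of the present solutions to smaller $m$.

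## Appendix A: Technical details

*Color factors.* Regard each trace in a diagram as a vertex of a ribbon graph. First use the first term of Eq. (13) on all lines. Every connected component then contains an external leg. Otherwise all its vertices would have degree at least two, and it would contain a cycle. But every cycle passes through the bare vertex, which carries the root.

A component with $c$ independent cycles has at most $c+1$ index loops, and only loops without external generators give a factor $N$. Hence $f$ is at most the total number of cycles, which does not exceed the number of loops of the diagram.

The second term of Eq. (13) deletes a line and costs $1/N$. A deletion that opens a cycle lowers the bound on $f$ by two. A deletion that splits a component lowers it by one, unless it creates a component without external legs, in which case the bound is unchanged. The first deletion cannot create such a component, because at most one of its vertices would have degree one and it would still contain a cycle. If there are two cycles, the first deletion opens one of them. So all terms with deletions have $f\le0$.

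Without deletions, an index loop that gives a factor $N$ passes at each trace from one internal leg to a different, neighboring one. It thus runs along entire chains and, at two loops, through the junction. For $f=2$ there are three index loops, one between each pair of chains, and two of them are free of external legs. This gives the conditions used in Sec. IV.

*Termwise integration.* Take $\Lambda$ finite and the external momenta nonexceptional, so that no proper partial sum vanishes. By Eq. (4), it suffices that each diagram is integrable when its vertices are replaced by their weights or tree-level values.

A weight is singular only where three gluon momenta vanish. This can happen only at a junction without external legs, where the singularity $P^{-\delta}$ is integrable. The ghost propagators have singularities $1/q^2$ at distinct points along each chain. Two singularities on different chains depend on independent loop momenta. Three cannot coincide, since three ghost lines would have to form a three-point junction. The diagrams are therefore integrable. For $\Pi(0)$, the ghost loop behaves like $q^2/q^4$, and the gluonic diagrams contain only the integrable powers $P^{-\delta}$ and $P^{-1-\delta}$.

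At finite $\Lambda$ every single graph is absolutely convergent by Sec. III C, which does not use the contraction of three-gluon subgraphs. By Fubini's theorem, each term of the integrated series is the amplitude of the corresponding composite graph.

## Appendix B: Divergent graphs

Propagators are even in their momentum, and three-point vertices are odd. The $j$-th derivatives of the propagators, $j\le2$, are bounded by $C|q|^{-2-j}$, uniformly in $\Lambda$. Let $R=\langle p\rangle$. Subtractions are made in the integrand.

*One-loop self-energies.* The tadpole vanishes after subtraction. In the gluon and ghost loops, the integrand is at most $C(|l|^{-2}+|l+p|^{-2})$, so the region $|l|\le2R$ gives $CR$. Outside, expand in $p$. The constant term is subtracted, the linear term is odd in $l$, and the remainder is at most $CR^2|l|^{-4}$. This again gives $CR$. The one-loop ghost self-energy is bounded by $Cp^2\int d^3l\,\langle l\rangle^{-2}|l+p|^{-2}\le Cp^2/\langle p\rangle$.

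*One-loop three-gluon graphs.* For $|l|>2P$ the integrand at zero external momenta is odd and can be subtracted. The difference is at most $CP|l|^{-4}$ and contributes $C$.

For $|l|\le2P$, the gluonic graphs have $\omega_H\le0$ for all $H$ by Eq. (10). The sum over scales then gives a power of $\ln(2\langle P\rangle)$. In the ghost triangle, let the line momenta have moduli $q_1\le q_2\le q_3$, so that $q_3\ge P/2$. The integrand is at most $q_1^2q_2/(q_1q_2q_3)^2\le4/(q_1P^2)$, whose integral over $|l|\le2P$ is bounded. All these graphs thus grow at most like a power of a logarithm.

*Two-loop self-energies.* Graphs that are independent of $p$ or contain a tadpole vanish after subtraction. The double bubble is a product of two one-loop three-gluon graphs.

In the sunset, the squint and the loops with a self-energy insertion, one line joins the two external vertices directly. Give it the momentum $l+p$. The subloop then depends only on $l$. It is bounded by the one-loop results above, or by $C/\langle l\rangle$ for the sunset. Up to logarithms, the subtracted integrand is at most $CR|l|^{-4}$ for $|l|>2R$, and at most $C(|l|^{-2}\langle l\rangle^{-1}+\langle l+p\rangle^{-3})$ for $|l|\le2R$. The integral is bounded by a power of $\ln2R$.

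The remaining graphs have four three-point vertices and the line momenta $l$, $l+p$, $q$, $q+p$, $q-l$. It suffices to consider $|q|\ge|l|$, the opposite region being analogous. Set $\lambda=\max(|l|,2R)$.

1. Let $|q|\le4\lambda$ and $|l|\le2R$. All momenta are below $10R$, and $\omega_H\le0$ for all $H$. Sec. III gives a power of $\ln2R$.

2. Let $|q|\le4\lambda$ and $|l|>2R$. The subtracted integrand is at most $CR|l|^{-5}|q-l|^{-2}$, whose integral is bounded.

3. Let $|q|>4\lambda$. Write the integrand as $S(l,p)F(q;l,p)$, where $F$ is the triangle that carries $q$. Since $F(q;0,0)$ is odd, it can be subtracted from $F$. The derivatives of $F$ with respect to $l$ and $p$ are at most $C|q|^{-4}$. The $q$ integral $J$ therefore obeys $|J(l,p)|\le C$ and $|J(l,p)-J(l,0)|\le CR/\lambda$.

   For $|l|>2R$ the subtracted $l$ integrand is then at most $CR|l|^{-4}$. For $|l|\le2R$ and gluon lines $l$, $l+p$, one has $\int d^3l\,|S|\le C\ln2R$. If these lines are ghosts, the vertex bounds give $|F|\le C|l||l+p||q|^{-5}$. Hence $|SF|\le C|l|^{-1}|q|^{-5}$, whose integral is bounded.

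This proves Eq. (8). After the odd terms are removed, all majorants are independent of $\Lambda$. The limits $\Lambda\to\infty$ therefore exist and do not depend on $\chi$.
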